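\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Surface energy and stresses on a de Sitter brane with a constant Robin coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalized surface energy-momentum tensor of a scalar field is evaluated on the brane in five-dimensional de Sitter spacetime that is conformal to a uniformly accelerated plate. Earlier results required a massless conformally coupled field, the Fulling--Rindler state and a specially varying Robin coefficient. We allow a constant coefficient and arbitrary mass, curvature coupling and temperature. The conformal case is reduced exactly to a radial equation in momentum space, and the general case to a convergent series. Outside the brane we find a sharp stability threshold. Near the horizon we obtain a closed-form thermal term which is independent of the mass and of the renormalization scheme, and which diverges at that threshold.
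\end{abstract}

\bigskip

PACS number(s): 03.70.+k, 04.62.+v, 11.10.Kk

\section{Introduction}\label{sec:int}

De Sitter (dS) spacetime approximates both the inflationary epoch and the late accelerating universe \cite{Ries}. Its static patch is also the simplest region with a cosmological horizon. A brane placed in this background polarizes the vacuum of every bulk field. For a scalar field, part of the resulting energy-momentum tensor is located on the brane itself \cite{SahEMT}, and so enters the equations that govern the brane.

This surface tensor has been computed for branes in anti-de Sitter spacetime \cite{SahAdS}, for a spherical brane in a Rindler-like geometry \cite{SSsph} and for a uniformly accelerated plate \cite{SSplate}. In dS spacetime, bulk densities are known for comoving plates and spheres \cite{comov}. They are also known for the static branes that are conformal images of accelerated plates \cite{SSdS,Set2}. The surface tensor on such a static brane was obtained by Setare \cite{Set}, by rescaling the result of \cite{SSplate}.

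That method needs a massless conformally coupled field. It also forces the Robin coefficient to vary along the brane in a prescribed way. The calculation in \cite{Set} is made on one side of the brane and in the state conformal to the Fulling--Rindler vacuum, and its answer still contains a pole.

Here we remove these restrictions. The mass, curvature coupling and temperature are arbitrary, subject only to stability, so the Bunch--Davies state is included. The Robin coefficient belongs to a two-parameter family containing both the constant coefficients and those of \cite{Set}. There are three results.

First, the renormalized tensor is given on both sides of the brane by Eqs.~(\ref{emt}) and (\ref{main}). It contains anomalous terms that a simple rescaling misses. Its nonlocal part is the convergent series (\ref{series}), and for a conformal field it is given exactly by (\ref{exact}).

Second, let $\kappa$ be the curvature of the spatial section of the brane. A conformal or heavier field outside the brane has nonnegative energy if and only if its constant Robin coefficient satisfies $A_s\le 25\kappa/16$.

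Third, where the brane meets the horizon the densities obey the law (\ref{law}). Its first correction is a thermal term, which we find in closed form for every mass.

Several ingredients have precedents. The logarithmic divergence is encoded in the heat kernel coefficient of \cite{BGKV}, which was applied to the five-dimensional boundary anomaly in \cite{FS}. We derive the form we need directly. Critical Robin coefficients of Hardy type are known for quadratic cusps of Euclidean domains from the work of Nazarov and Taskinen \cite{NT}. Our threshold has the same origin, but we show that it is the threshold for positivity of the whole problem. Nonanalytic Casimir terms due to a thermal Neumann zero mode are discussed, for a different geometry, in \cite{FM}.

Section \ref{sec:conf} maps the problem to Rindler spacetime, and Section \ref{sec:stab} treats stability. The surface tensor is evaluated in Section \ref{sec:emt} and its behaviour near the horizon in Section \ref{sec:hor}. Section \ref{sec:conc} collects the results. The short-distance calculations are in the Appendix.

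\section{Conformal relation between the dS brane and an inhomogeneous plate}\label{sec:conf}

Let $\varphi$ satisfy $(\nabla_l\nabla^l+m^2+\zeta R)\varphi=0$ in the static patch of five-dimensional dS spacetime,
\begin{equation}
ds^2=\Big(1-\frac{r^2}{\alpha^2}\Big)dt^2-\frac{dr^2}{1-r^2/\alpha^2}-r^2(d\theta^2+\sin^2\theta\,d{\bf n}^2),\qquad R=\frac{20}{\alpha^2},
\end{equation}
where ${\bf n}\in S^2$. The brane of \cite{Set} is
\begin{equation}
\sqrt{\alpha^2-r^2}=a\Big(1-\frac r\alpha\cos\theta\Big).
\end{equation}
At fixed $t$ it is a round three-sphere with principal curvature $\kappa=a/\alpha^2$. It touches the horizon at $r=\alpha$, $\theta=0$.

Put $N=a(1-r\cos\theta/\alpha)$ and introduce the dimensionless coordinates $\tau=t/\alpha$, $\xi=\sqrt{\alpha^2-r^2}/N$ and ${\bf x}={\bf n}\,r\sin\theta/N$. Then
\begin{equation}\label{metric}
ds^2=N^2(\xi^2d\tau^2-d\xi^2-d{\bf x}^2),\qquad
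N=\frac{2}{\kappa(b^2-1+\xi^2+x^2)},\qquad b^2=1+\frac{\alpha^2}{a^2}.
\end{equation}
The brane is $\xi=1$, and on it
\begin{equation}
N=\sqrt{\alpha^2-r^2}=\frac{2w}{\kappa},\qquad w=\frac1{b^2+x^2}.
\end{equation}
The point of contact is $x\to\infty$. Close to it, $N$ is to leading order the proper distance to the horizon. We write $\eta=+1$ for the inside of the brane ($\xi>1$) and $\eta=-1$ for the outside ($0<\xi<1$). The inward normal is $n=\eta N^{-1}\partial_\xi$.

The boundary condition is
\begin{equation}\label{bc}
({\sf A}+n^l\nabla_l)\varphi=0,\qquad {\sf A}=A_s+\frac AN,
\end{equation}
with constants $A_s$ and $A\le0$. A constant Robin coefficient means $A=0$.

The surface tensor is \cite{SahEMT}
\[
\tau_{ik}=\zeta\varphi^2K_{ik}-(2\zeta-\tfrac12)h_{ik}\varphi\,n^l\nabla_l\varphi ,
\]
where $h_{ik}$ is the induced metric and $K_{ik}$ the extrinsic curvature. Since $\partial_\xi N=-\kappa\xi N^2$, the eigenvalues of $K_i^k$ are $\eta(1/N-\kappa)$ along $\tau$ and $-\eta\kappa$ along ${\bf x}$. Hence $\langle\tau_i^k\rangle={\rm diag}(\varepsilon,0,-p,-p,-p)$, with
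\begin{equation}\label{emt}
\varepsilon=\Big[\eta\zeta\Big(\frac1N-\kappa\Big)+\Big(2\zeta-\frac12\Big){\sf A}\Big]\langle\varphi^2\rangle,\qquad
p=\Big[\eta\zeta\kappa-\Big(2\zeta-\frac12\Big){\sf A}\Big]\langle\varphi^2\rangle .
\end{equation}
It remains to find $\langle\varphi^2\rangle$ on the brane.

The substitution $\varphi=N^{-3/2}\phi$ gives a field in Rindler spacetime with the potential
\begin{equation}
V=M^2N^2,\qquad M^2=m^2+\Big(\zeta-\frac3{16}\Big)R.
\end{equation}
Its boundary condition is $({\cal A}+\eta\partial_\xi)\phi=0$, where
\begin{equation}\label{calA}
{\cal A}=A+cw,\qquad c=\frac{2A_s}{\kappa}+3\eta .
\end{equation}
The plate is homogeneous only when $c=M=0$. This is the case solved in \cite{Set}, with $\eta=+1$ and at zero temperature.

We consider the equilibrium state of temperature $1/(\alpha\beta)$. The value $\beta=2\pi$ gives the Bunch--Davies state, and $\beta=\infty$ the Fulling--Rindler state. In imaginary time the field $\phi$ lives on $X=\Sigma\times\mathbb R^3$. Here $\Sigma$ is the region $\eta(\xi-1)\ge0$ with metric $\xi^2d\tau^2+d\xi^2$, and $\tau$ has period $\beta$. The two-point function of $\phi$ is the Green function $G$ of the quadratic form $Q=Q^0-U$, where
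\begin{equation}
Q^0[\phi]=\int_X|\nabla\phi|^2-A\int_{\partial X}\phi^2,\qquad
U[\phi]=c\int_{\partial X}w\phi^2-\int_XV\phi^2 .
\end{equation}
We denote by ${\cal G}$ the restriction of $G$ to the brane $\partial X$.

Let ${\cal H}$ be the completion in the norm $Q^0$ of the smooth functions of compact support, which need not vanish on the brane. Put
\[
W[\phi]=\int_Xw\phi^2+\int_{\partial X}w\phi^2 .
\]
We have $|V|\le Cw^2$ and $w\le1$, where $C$ denotes various constants. The trace inequality on $\Sigma$ and Hardy's inequality $\int\phi^2x^{-2}d^3x\le4\int|\nabla_{\bf x}\phi|^2d^3x$ then give
\begin{equation}\label{W}
W[\phi]\le CQ^0[\phi],\qquad |U(\phi,\psi)|\le CW[\phi]^{1/2}W[\psi]^{1/2}.
\end{equation}

The Green function of $Q^0$ is
\begin{equation}\label{G0}
G^0=\frac1\beta\sum_\nu\int\frac{d^3k}{(2\pi)^3}\,e^{i\nu(\tau-\tau')+i{\bf k}\cdot({\bf x}-{\bf x}')}
\Big[I_{|\nu|}(k\xi_<)K_{|\nu|}(k\xi_>)-\frac{\bar Y}{\bar Z}Z(k\xi)Z(k\xi')\Big].
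\end{equation}
Here $(Y,Z)=(I_{|\nu|},K_{|\nu|})$ inside and $(Y,Z)=(K_{|\nu|},I_{|\nu|})$ outside. The bar means $\bar Z=AZ(k)+\eta kZ'(k)$, and likewise for $Y$. The sum runs over $\nu\in2\pi\mathbb Z/\beta$ and becomes $\int d\nu/2\pi$ when $\beta=\infty$. On the brane the square bracket equals $1/L_\nu(k)$, where
\begin{equation}\label{L}
L_\nu(k)=-\eta\,\frac{kZ'(k)}{Z(k)}-A>0 .
\end{equation}

\section{Stability of the vacuum}\label{sec:stab}

For $\tau$-independent functions, $Q$ per unit $\tau$ is twice the energy. We call the parameters \emph{strictly stable} if $Q\ge\theta_0Q^0$ on such functions for some $0<\theta_0\le1$. The term with $\partial_\tau\phi$ is nonnegative and is common to both forms. So the inequality then holds on ${\cal H}$ for every $\beta$, and $G$ exists.

All parameters with $m^2+\zeta R>0$ and $A_s\le0$ are strictly stable. Indeed, in terms of the Euclidean dS metric,
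\[
Q=\int\big(|\nabla\varphi|^2+(m^2+\zeta R)\varphi^2\big)-\int_{\rm brane}{\sf A}\varphi^2 .
\]
The form $Q^0$ is the same expression with $m^2+\zeta R=15/(4\alpha^2)$ and $A_s=-3\eta\kappa/2$. Outside, $Q^0\le CQ$ follows at once. Inside, we also use
\[
N^4\varphi^2\big|_{\xi=1}=-\int_1^\infty\partial_\xi(N^4\varphi^2)\,d\xi
\le\int_1^\infty\big[5\kappa N^5\varphi^2+\kappa^{-1}N^3(\partial_\xi\varphi)^2\big]\xi\,d\xi ,
\]
which bounds the extra boundary term by the bulk integral.

For a constant coefficient on the outside ($A=0$, $\eta=-1$) the limit of stability can be found exactly. Take $\phi=\psi({\bf x}/\rho)$, with $\psi$ smooth and compactly supported in $\mathbb R^3\setminus\{0\}$. This function belongs to the closure of the static test functions, because the point $\xi=0$ has zero capacity in two dimensions. Per unit $\tau$, and for any $M^2$,
\begin{equation}
Q=\frac\rho2\int\Big(|\nabla\psi|^2-\frac{2c}{z^2}\psi^2\Big)d^3z+O(\rho^{-1}),\qquad
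Q^0=\frac\rho2\int|\nabla\psi|^2d^3z .
\end{equation}
The constant in Hardy's inequality is sharp, so strict stability requires $c<1/8$. For $c>1/8$ the energy is negative for a suitable $\psi$ and all large $\rho$. Widely separated values of $\rho$ then give infinitely many negative directions with disjoint supports.

For the converse, consider
\begin{equation}
\Psi=\Big(b^2+x^2+\frac{1-\xi^2}{4}\Big)^{-1/4}.
\end{equation}
Direct differentiation gives
\begin{equation}
-\Delta\Psi=\frac54\Big(b^2+\frac14-\frac5{16}\xi^2\Big)\Psi^9>0,\qquad
\frac{\partial_\xi\Psi}{\Psi}\Big|_{\xi=1}=\frac w8 .
\end{equation}
Integration by parts therefore yields
\begin{equation}
\int_X|\nabla\phi|^2-\frac18\int_{\partial X}w\phi^2
=\int_X\Psi^2\Big|\nabla\frac\phi\Psi\Big|^2+\int_X\frac{-\Delta\Psi}{\Psi}\,\phi^2\ge0 .
\end{equation}
For $M^2\ge0$ and $c\le1/8$ this gives $Q\ge[1-8\max(c,0)]Q^0$. By (\ref{calA}), we conclude that \emph{for every $M^2\ge0$ the energy outside the brane is nonnegative if and only if}
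\begin{equation}\label{threshold}
A_s\le\frac{25}{16}\,\kappa=\frac{25a}{16\alpha^2},
\end{equation}
\emph{and the parameters are strictly stable if and only if this inequality is strict.} No mass, however large, raises the threshold.

From now on the parameters are assumed to be strictly stable.

\section{Surface energy-momentum tensor in dS bulk}\label{sec:emt}

We renormalize by covariant point splitting within the brane. Through a point $y$ of the Euclidean brane, draw a geodesic of the induced dS metric. Evaluate the two-point function $(N_+N_-)^{-3/2}{\cal G}(y_+,y_-)$ at the two points at distance $\lambda/2$ from $y$, and average over the direction of the geodesic. As $\lambda\to0$ the result contains local terms proportional to $\lambda^{-3}$, $\lambda^{-2}$, $\lambda^{-1}$ and $\ln\mu\lambda$, where $\mu$ is a constant mass scale. The remaining constant is $\langle\varphi^2\rangle$.

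In the flat brane metric $d\tau^2+d{\bf x}^2$, the Appendix gives the following average over the directions of the four-vector $z$:
\begin{multline}\label{short}
\overline{{\cal G}(y+z/2,y-z/2)}=\frac1{4\pi^2}\Big[\frac1{|z|^3}+\frac{\hat{\cal A}}{|z|^2}
+\frac{\hat{\cal A}^2+\frac1{32}-\frac12V}{|z|}\Big]\\
-\frac{P}{8\pi^2}\ln|z|+F({\bf x})+o(1).
\end{multline}
Here $\hat{\cal A}={\cal A}-3\eta/8$ and
\begin{equation}\label{P}
P={\cal A}^3-\frac{9\eta}8{\cal A}^2+\frac{\cal A}2-\frac{47\eta}{512}
+\frac c4w^2(1-4b^2w)-V\Big({\cal A}-\frac\eta4-\eta w\Big).
\end{equation}
Equation (\ref{short}) defines the finite part $F$. Converting to the dS geodesics, as is also done in the Appendix, we find
\begin{equation}\label{main}
\langle\varphi^2\rangle=\frac1{N^3}\Big[F({\bf x})+\frac{P}{8\pi^2}\ln\mu N+\frac{\cal C}{4\pi^2}\Big],
\end{equation}
where
\begin{equation}\label{C}
{\cal C}=\frac c4w^2(1-b^2w)-\frac{w}{48}\hat{\cal A}\,(13-34b^2w)-\frac{\eta w}{128}(1-2b^2w).
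\end{equation}

Simple rescaling keeps only the first term of (\ref{main}). Although there is no bulk anomaly in five dimensions, the other terms are present even in the setting of \cite{Set}. There $c=M=0$, $\eta=1$ and $A\le0$, so $P\le-47/512$.

Other covariant schemes change $\langle\varphi^2\rangle$ by local scalars of dimension at most three. These are built from $m^2$, the bulk curvature, ${\sf A}$, $K_i^k$ and the brane Laplacians of ${\sf A}$ and $K$. The double divergence of $K_{ik}$ gives nothing new, by the Codazzi equation. Both ${\sf A}$ and $K_i^k$ are linear in $1/N$, and the Laplacian of $1/N$ is quadratic in $1/N$. The ambiguity is therefore a polynomial in $1/N$.

We now evaluate $F$, beginning with the conformal case $M=0$. At frequency $\nu$ the brane Green function is $(L_\nu-cw)^{-1}$, where $L_\nu$ is diagonal in ${\bf k}$ and $w$ is diagonal in ${\bf x}$. The useful fact is that in momentum space $w^{-1}=b^2-\Delta_{\bf k}$ is a differential operator.

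By (\ref{W}), $w^{1/2}L_\nu^{-1}w^{1/2}$ is bounded. Strict stability gives $L_\nu-cw\ge C^{-1}w$, so $1-cw^{1/2}L_\nu^{-1}w^{1/2}$ is positive and has a bounded inverse. The resolvent identity then reads
\begin{equation}\label{resolvent}
(L_\nu-cw)^{-1}=L_\nu^{-1}+c\,L_\nu^{-1}h_\nu L_\nu^{-1},\qquad
h_\nu=\Big(-\Delta_{\bf k}+b^2-\frac c{L_\nu(k)}\Big)^{-1}.
\end{equation}
Thus $h_\nu$ is the Green function of a positive Schr\"odinger operator with a central potential and form domain $H^1(\mathbb R^3)$. Its kernel is positive, and it has the partial wave expansion
\begin{equation}
h_\nu({\bf k},{\bf k}')=\sum_{l=0}^\infty\frac{2l+1}{4\pi kk'}\,P_l(\hat{\bf k}\cdot\hat{\bf k}')\,
{\cal R}^-_{\nu l}(k_<)\,{\cal R}^+_{\nu l}(k_>).
\end{equation}
The $P_l$ are Legendre polynomials, and ${\cal R}^\mp_{\nu l}$ solve
\begin{equation}\label{ode}
{\cal R}''=\Big[b^2+\frac{l(l+1)}{k^2}-\frac c{L_\nu(k)}\Big]{\cal R}.
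\end{equation}
The solution ${\cal R}^-$ is the smaller one as $k\to0$, and ${\cal R}^+$ decays at infinity. They are normalized by $({\cal R}^-)'{\cal R}^+-{\cal R}^-({\cal R}^+)'=1$.

To extract $F$, integrate ${\cal G}(y+z/2,y-z/2)$ against $(4\pi s)^{-2}e^{-z^2/4s}$. By (\ref{resolvent}) the result is
\begin{multline}\label{Gamma}
\Gamma_s({\bf x})=\frac1\beta\sum_\nu e^{-s\nu^2}\Big[\int\frac{d^3k}{(2\pi)^3}\frac{e^{-sk^2}}{L_\nu(k)}\\
+c\int\frac{d^3k\,d^3k'}{(2\pi)^3}\,\frac{h_\nu({\bf k},{\bf k}')}{L_\nu(k)L_\nu(k')}\,
e^{i({\bf k}-{\bf k}')\cdot{\bf x}-s({\bf k}+{\bf k}')^2/4}\Big].
\end{multline}
The second term is the Fourier transform of a measure of one sign. It is continuous at ${\bf x}=0$, so it converges absolutely.

The kernel ${\cal G}$ is bounded away from the diagonal, because $G$ maps localized sources boundedly into ${\cal H}$ and local elliptic estimates are uniform along the brane. Only small $z$ therefore contributes as $s\to0$, and we may average (\ref{short}) term by term. The Gaussian averages of $|z|^{-j}$ and $\ln|z|$ are $(4s)^{-j/2}\Gamma(2-j/2)$ and $(\ln4s+1-\gamma)/2$, where $\gamma$ is Euler's constant. Hence
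\begin{multline}\label{exact}
F({\bf x})=\lim_{s\to0}\Big\{\Gamma_s({\bf x})-\frac1{16\pi^2}\Big[\frac{\sqrt\pi}{2s^{3/2}}+\frac{\hat{\cal A}}s
+\sqrt{\frac\pi s}\Big(\hat{\cal A}^2+\frac1{32}\Big)\\
-P\,(\ln4s+1-\gamma)\Big]\Big\}.
\end{multline}
This solves the conformal problem for both sides, all temperatures and the whole stable family (\ref{bc}). For $c=0$ only the first integral in (\ref{Gamma}) remains, and its integrand is the Bessel function ratio of \cite{Set,SSplate}.

For $M\ne0$ we use the operator
\begin{equation}
T\psi=c\int_{\partial X}G^0w\psi-\int_XG^0V\psi .
\end{equation}
It represents $U$ on ${\cal H}$, so it is bounded and self-adjoint, and $G=(1-T)^{-1}G^0$. Its spectrum lies in $[-J,1-\theta_0]$ for some $J\ge0$. Let $F_j$ be the finite part, in the sense of (\ref{short}), of the kernel $T^jG^0$. Each of these kernels is an explicit multiple integral of (\ref{G0}).

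Put $g_y=G^0(\cdot,y)$. The point source at $y$ lies in $H^{\varsigma}(\partial X)$ for every $\varsigma<-2$, and each factor of $G^0$ gains at least one derivative. Away from $y$ the function $g_y$ has finite energy. Thus $T^2g_y$ belongs to ${\cal H}$ and depends continuously on $y$. The terms with $j\ge4$ consequently need no subtraction, and
\[
F=F_0+F_1+F_2+F_3+Q^0\big(T^2g_y,(1-T)^{-1}T^2g_y\big).
\]
Inserting the norm-convergent expansion $(1-T)^{-1}=\sum_n(1+J)^{-n-1}(J+T)^n$, we obtain
\begin{equation}\label{series}
F=\sum_{j=0}^3F_j+\sum_{n=0}^\infty\frac1{(1+J)^{n+1}}\sum_{j=0}^n\binom nj J^{\,n-j}F_{j+4}.
\end{equation}
The series converges geometrically, with ratio at most $1-\theta_0/(1+J)$, for all strictly stable parameters. They need not be small.

\section{Surface densities near the horizon}\label{sec:hor}

The constant $F_0$ is (\ref{exact}) evaluated at $c=0$, so it depends only on $A$, $\beta$ and $\eta$. We show that \emph{for all strictly stable parameters, as $x\to\infty$,}
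\begin{equation}\label{asym}
F({\bf x})=F_0+\frac{S}{2\pi\beta x}+o(x^{-1}),\qquad
S=\sum_{l=0}^\infty\Big[\frac{2l+1}{\sqrt{(2l+1)^2-8c}}-1\Big],
\end{equation}
\emph{if $\eta=-1$, $A=0$ and $\beta<\infty$. In every other case $F=F_0+o(x^{-1})$.}

Let $y$ be the point of the brane with $\tau=0$ and ${\bf x}=\rho{\bf e}$, where ${\bf e}$ is a fixed unit vector.

We first remove the singularity at $y$. In a neighbourhood of $y$ of fixed size, $V$ and $cw$ are $O(\rho^{-2})$ together with all their derivatives. Embed this neighbourhood in a fixed compact manifold with boundary. Cut off $V$ and $cw$, and add a fixed nonnegative potential elsewhere to make the problem positive. Multiply the resulting Green function with pole $y$ by a cutoff that equals one near $y$ and has zero normal derivative on the brane. Call the product $E_\rho$.

The function $E_\rho$ satisfies the boundary condition with a unit source at $y$. It also satisfies $(-\Delta+V)E_\rho=-f_\rho$, where $f_\rho$ is smooth and vanishes near $y$. Hence $G(\cdot,y)=E_\rho+Gf_\rho$. Writing f.p.\ for the finite part at $y$, the symmetry of $G$ gives
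\[
F={\rm f.p.}\,E_\rho+\int_Xf_\rho E_\rho+\int_Xf_\rho\,Gf_\rho .
\]
The same construction for $Q^0$ gives functions $E$ and $f$, which depend on $\rho$ only by translation. When $A=0$ we have $\int_Xf=1$.

By the smooth dependence on coefficients stated in the Appendix, replacing $(E_\rho,f_\rho)$ by $(E,f)$ changes the first two terms by $O(\rho^{-2})$. The same is true of the third term, because $Q\ge\theta_0Q^0$. Put $u=G^0f$ and $\phi=(G-G^0)f$. Then
\begin{equation}\label{var}
Q(\phi,\chi)=U(u,\chi)\quad\hbox{for all }\chi\in{\cal H}.
\end{equation}
Taking $\chi=u$ gives $\int f\phi=Q^0(\phi,u)=U(u,u+\phi)$. Taking $\chi=\phi$ and using (\ref{W}) bounds $\phi$. Thus
\begin{equation}\label{reduce}
F-F_0=U(u,u+\phi)+O(\rho^{-2}),\qquad Q^0[\phi]+|U(u,u+\phi)|\le CW[u].
\end{equation}

We next estimate $u$. Let $B\ge0$ be the operator on $L^2(\Sigma)$ with the form $\int_\Sigma|\nabla\psi|^2-A\int_{\partial\Sigma}\psi^2$. Regarding $u$ and $f$ as functions of ${\bf x}$ with values in $L^2(\Sigma)$, we have
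\begin{equation}
u({\bf x})=\int\frac{e^{-|{\bf x}-{\bf x}'|\sqrt B}}{4\pi|{\bf x}-{\bf x}'|}\,f({\bf x}')\,d^3x' .
\end{equation}
Write $u=u_0+u_1$, where $u_0$ is the projection on the kernel of $B$. Put $d=|{\bf x}-\rho{\bf e}|$. By the spectral theorem,
\[
\|u_1({\bf x})\|+\|\sqrt B\,u_1({\bf x})\|\le\frac{\epsilon(d)}{1+d},
\]
where $\epsilon$ is bounded and tends to zero at infinity. The trace inequality and dominated convergence give
\begin{equation}
\rho\,W[u_1]\le C\int\frac{\epsilon(\rho|{\bf z}-{\bf e}|)^2}{z^2|{\bf z}-{\bf e}|^2}\,d^3z\longrightarrow0 .
\end{equation}
The kernel of $B$ can contain only constants. It is nontrivial exactly when $A=0$ and $\Sigma$ has finite area, which means $\eta=-1$ and $\beta<\infty$. In every other case $u=u_1$, and (\ref{reduce}) proves the claim.

In the remaining case $\Sigma$ has area $\beta/2$, and $c<1/8$ by Section \ref{sec:stab}. We have
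\[
\rho\,u_0(\rho{\bf z})\longrightarrow u_*({\bf z})=\frac1{2\pi\beta|{\bf z}-{\bf e}|},
\]
with a constant multiple of $u_*$ as a majorant. Hence $W[u]$, $Q^0[\phi]$ and $W[\phi]$ are all $O(\rho^{-1})$.

Let $\bar\phi$ be the mean of $\phi$ over $\Sigma$. The functions $\rho\bar\phi(\rho{\bf z})$ have bounded Dirichlet integral on $\mathbb R^3$, so a subsequence has a weak limit $\phi_*$. By the Poincar\'e and trace inequalities on $\Sigma$, the boundary values of $\rho\phi(\rho{\bf z})$ differ from $\rho\bar\phi(\rho{\bf z})$ by $O(\rho^{-1})$ in $L^2$.

In (\ref{var}) take $\chi=\rho^{-1}\psi({\bf x}/\rho)$, with $\psi$ smooth and compactly supported away from the origin, and multiply by $\rho$. Since $|V|\le Cw^2$, both $\rho\int|V|\chi^2$ and $\rho\int|V|u_0^2$ tend to zero. By the Cauchy--Schwarz inequality, all terms containing $V$ or $u_1$ disappear in the limit. What remains is
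\begin{equation}\label{limit}
\Big(-\Delta-\frac{2c}{z^2}\Big)\phi_*=\frac{2c}{z^2}\,u_* .
\end{equation}
Such test functions are dense in the finite-energy space on $\mathbb R^3$. For $c<1/8$, Hardy's inequality then makes the solution unique, so the whole family converges.

Multiply the rescaled boundary values by $(b^2/\rho^2+z^2)^{-1/2}$. Those of $u$ converge to $u_*/z$ strongly in $L^2$, and those of $\phi$ converge to $\phi_*/z$ weakly. Therefore
\begin{equation}
\rho\,U(u,u+\phi)\longrightarrow\beta c\int\frac{u_*(u_*+\phi_*)}{z^2}\,d^3z=\phi_*({\bf e}).
\end{equation}
The last equality is (\ref{limit}) written with the Newton potential, which equals $\beta u_*/2$ at the pole ${\bf e}$.

Finally, $\phi_*=(2/\beta)({\sf g}_c-{\sf g}_0)(\cdot,{\bf e})$, where ${\sf g}_c$ is the Green function of $-\Delta-2c/z^2$:
\[
{\sf g}_c({\bf z},{\bf z}')=\frac1{4\pi\sqrt{zz'}}\sum_{l=0}^\infty\frac{2l+1}{2\mu_l}\Big(\frac{z_<}{z_>}\Big)^{\mu_l}P_l(\hat{\bf z}\cdot\hat{\bf z}'),\qquad
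\mu_l=\sqrt{(l+\tfrac12)^2-2c}.
\]
On the unit sphere the terms of the series for ${\sf g}_c-{\sf g}_0$ are $O(l^{-2})$. We may therefore put ${\bf z}={\bf z}'={\bf e}$, which gives $\phi_*({\bf e})=S/(2\pi\beta)$. This proves (\ref{asym}).

Now take a constant Robin coefficient, $A=0$. Then $P=-47\eta/512+O(N)$, ${\cal C}=O(N)$ and $1/x=\sqrt{\kappa N/2}\,[1+O(N)]$. Equations (\ref{main}) and (\ref{asym}) give
\begin{equation}\label{law}
\langle\varphi^2\rangle=\frac1{N^3}\Big[F_0-\frac{47\eta}{4096\pi^2}\ln\mu N\Big]
+\frac{1-\eta}{2}\,\frac{S}{2\pi\beta}\sqrt{\frac{\kappa}{2N^5}}+o(N^{-5/2}),
\end{equation}
where, on the outside,
\begin{equation}\label{S}
S=\sum_{l=0}^\infty\Big[\frac{2l+1}{\sqrt{(2l+1)^2+24-16A_s/\kappa}}-1\Big].
\end{equation}
The surface energy and stress follow by substitution in (\ref{emt}). None of the terms displayed in (\ref{law}) depends on $m$ or $\zeta$. The coefficients of $N^{-3}\ln N$ and $N^{-5/2}$ are scheme independent, because the ambiguity is a polynomial in $1/N$.

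The $N^{-5/2}$ term is proportional to the temperature and has the sign of $A_s-3\kappa/2$. As the threshold (\ref{threshold}) is approached, $S$ diverges like $(25-16A_s/\kappa)^{-1/2}$.

\section{Conclusion}\label{sec:conc}

We have evaluated the surface energy and stresses on the dS brane of \cite{Set} without requiring the conformally related plate to be homogeneous. Equations (\ref{emt}), (\ref{main}) and (\ref{series}) hold on both sides of the brane, at every temperature, and for every strictly stable choice of mass, curvature coupling and coefficients in (\ref{bc}). For a conformal field the finite part is determined by the ordinary differential equation (\ref{ode}). We have not found such a reduction for $M\ne0$, where the finite part at a general point remains a convergent series.

For a constant Robin coefficient, the behaviour at the horizon is explicit for all masses. If $\zeta\ne0$, the leading energy density on either side is
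\[
\varepsilon\simeq-\frac{47\zeta}{4096\pi^2}\,\frac{\ln\mu N}{N^4},
\]
whatever the mass, temperature and Robin coefficient. If $\zeta=0$, the surface tensor is proportional to the induced metric. For $A_s\ne0$, however, the factor of proportionality is unbounded. So, unlike the tensor on the Rindler plate, it is not a cosmological constant.

Outside the brane, every state of nonzero temperature, including the Bunch--Davies state, has the additional term with coefficient (\ref{S}). This term is absent at zero temperature, and no local counterterm can remove it. For $M^2\ge0$ its coefficient becomes singular exactly at the limit of stability $A_s=25\kappa/16$.

\section{Appendix}

We use two standard facts about smooth elliptic boundary problems \cite{BdM,LU}.

(i) Locally, ${\cal G}$ is the kernel of a classical pseudodifferential operator of order $-1$. Up to a smooth kernel it is the inverse of $\Lambda-{\cal A}$, where $\Lambda$ is the Dirichlet-to-Neumann operator. The symbol of $\Lambda$ is obtained by factorizing the field equation in the normal direction.

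(ii) For a positive problem on a compact manifold with boundary, the Green operator depends smoothly on $V$ and ${\cal A}$ within the same calculus. In particular, its finite part, and each derivative of its kernel away from the diagonal, are locally Lipschitz in these coefficients in a $C^k$ norm with finite $k$.

Put $\omega^2=\nu^2/\xi^2+k^2$ and $v=k^2/\omega^2$, and let a prime denote $\partial_\xi$. Then $\omega'=-(1-v)\omega/\xi$ and $v'=2v(1-v)/\xi$. Substituting $\phi'=-\eta\Lambda\phi$ in the field equation gives
\[
\Lambda^2=\omega^2+V+\eta(\Lambda'+\Lambda/\xi).
\]
We use Weyl symbols. Tangential derivatives of $V$ first enter $\Lambda$ at order $\omega^{-3}$, so to the order needed the equation can be solved as a scalar one:
\begin{multline}
\Lambda=\omega+\frac{\eta v}{2\xi}+\frac1\omega\Big[\frac{v(4-5v)}{8\xi^2}+\frac V2\Big]\\
+\frac\eta{\omega^2}\Big[\frac{v(4-18v+15v^2)}{8\xi^3}+\frac{V'}4+\frac{(1-v)V}{2\xi}\Big]+O(\omega^{-3}).
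\end{multline}

Now set $\xi=1$ and invert $\Lambda-{\cal A}$. First-order gradient corrections cancel in the Weyl calculus. Through order $\omega^{-4}$, the only second-order correction comes from $\omega^{-1}{\cal A}\,\omega^{-1}$. For ${\cal A}=e^{i{\bf q}\cdot{\bf x}}$ this operator has the symbol
\[
\frac{e^{i{\bf q}\cdot{\bf x}}}{\omega({\bf k}+{\bf q}/2)\,\omega({\bf k}-{\bf q}/2)}
=\frac{e^{i{\bf q}\cdot{\bf x}}}{\omega^2}\Big[1-\frac{{\bf q}^2}{4\omega^2}+\frac{({\bf k}\cdot{\bf q})^2}{2\omega^4}+\dots\Big].
\]
The symbol of ${\cal G}$ is therefore $\omega^{-1}+a_2\omega^{-2}+a_3\omega^{-3}+a_4\omega^{-4}+\dots$, where
\begin{align}
a_2&={\cal A}-\frac{\eta v}2,\qquad
a_3={\cal A}^2-\eta v{\cal A}-\frac v2+\frac{7v^2}8-\frac V2,\nonumber\\
a_4&={\cal A}^3-\frac{3\eta v}2{\cal A}^2+(2v^2-v){\cal A}-\frac\eta8(4v-22v^2+21v^3)\\
&\quad-{\cal A}V+\eta\Big(v-\frac12\Big)V-\frac\eta4V'+\frac14\Delta{\cal A}-\frac{k^ik^j}{2\omega^2}\partial_i\partial_j{\cal A}.\nonumber
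\end{align}
As a check, for $\eta=1$ and $c=M=0$ the combinations $-a_2$, $a_3$ and $-a_4-a_2/2$ are the polynomials $U_1$, $U_2$ and $U_3$ of \cite{SSplate}, with their $t^2$ equal to $1-v$.

The averages of $v$, $v^2$ and $v^3$ over the unit three-sphere are $3/4$, $5/8$ and $35/64$. Also $V'=-4wV$ and $\Delta w=2w^2-8b^2w^3$. The averages of $a_2$, $a_3$ and $a_4$ are thus $\hat{\cal A}$, $\hat{\cal A}^2+1/32-V/2$ and $P$. In four dimensions the Fourier transform of $\omega^{-j}$ is $|z|^{j-4}/4\pi^2$ for $j=1,2,3$, and the singular part for $j=4$ is $-\ln|z|/8\pi^2$. Averaging over directions commutes with the Fourier transform, and this proves (\ref{short}).

Before averaging, ${\cal G}(y+z/2,y-z/2)$ is a sum of terms homogeneous in $z$ of degrees $-3$, $-2$, $-1$ and $0$, a logarithm and a continuous remainder. The term of degree $-2$ is the transform of $a_2/\omega^2$:
\begin{equation}\label{deg2}
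\frac1{4\pi^2z^2}\Big(\hat{\cal A}-\frac12\hat K_{ab}\hat z^a\hat z^b\Big),\qquad
\hat K=\frac\eta4\,{\rm diag}(3,-1,-1,-1).
\end{equation}

To pass to the dS brane metric, put $\sigma=\ln N$. Consider the geodesic through $y$ whose tangent there is the flat unit vector $e$. Write $\sigma_e=e^a\partial_a\sigma$ and $\sigma_{ee}=e^ae^b\partial_a\partial_b\sigma$. At $y$ the geodesic equation gives
\[
\ddot y=\partial\sigma-2\sigma_ee,\qquad
\dddot y=\big(8\sigma_e^2-2\sigma_{ee}-2|\partial\sigma|^2\big)e-4\sigma_e\,\partial\sigma+e^a\partial_a\partial\sigma .
\]
Let $\delta=\lambda/N$. The points $y_\pm$ have flat midpoint $y+\delta^2\ddot y/8+O(\delta^4)$ and separation $z=\delta e+\delta^3\dddot y/24+O(\delta^5)$. It follows that
\[
\frac{(N_+N_-)^{-3/2}}{z^2}=\frac{1+\delta^2\Theta+O(\delta^4)}{N^3\delta^2},\qquad
\Theta=-\frac7{24}\sigma_{ee}-\frac5{24}|\partial\sigma|^2+\frac5{12}\sigma_e^2 .
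\]

All corrections are of even relative order in $\delta$. The terms of degrees $-3$ and $-1$ therefore produce no constant, and the term of degree zero is unchanged in the limit. The logarithm produces $P\ln(\mu N)/8\pi^2$. The term (\ref{deg2}) produces ${\cal C}/4\pi^2$, where ${\cal C}$ is the average over $e$ of
\[
\Theta\Big(\hat{\cal A}-\frac12\hat K_{ab}e^ae^b\Big)+\frac18\,\ddot y\cdot\partial{\cal A}-\frac1{24}\hat K_{ab}\,e^a\,\dddot y^{\,b}_\perp
\]
and $\dddot y_\perp$ is the part orthogonal to $e$. The averages of $e_ae_b$ and $e_ae_be_ce_d$ are $\delta_{ab}/4$ and $(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/24$. They give
\begin{equation}
{\cal C}=\frac1{16}\partial\sigma\cdot\partial{\cal A}
-\hat{\cal A}\Big(\frac7{96}\Delta\sigma+\frac5{48}|\partial\sigma|^2\Big)
+\frac1{192}\hat K^{ab}\big(\partial_a\partial_b\sigma+2\,\partial_a\sigma\,\partial_b\sigma\big).
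\end{equation}
For our brane $\partial_\tau\sigma=0$, $|\partial\sigma|^2=4w(1-b^2w)$, $\Delta\sigma=-2w-4b^2w^2$ and $\partial{\cal A}=cw\,\partial\sigma$. Substitution yields (\ref{C}) and completes the derivation of (\ref{main}).

\begin{thebibliography}{99}

\bibitem{Ries} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).

\bibitem{SahEMT} A. A. Saharian, Phys. Rev. D {\bf 69}, 085005 (2004), hep-th/0308108.

\bibitem{SahAdS} A. A. Saharian, hep-th/0406211; arXiv:2309.06408.

\bibitem{SSsph} A. A. Saharian and M. R. Setare, hep-th/0512278.

\bibitem{SSplate} A. A. Saharian and M. R. Setare, Class. Quantum Grav. {\bf 21}, 5261 (2004), hep-th/0404080.

\bibitem{comov} A. A. Saharian and T. A. Vardanyan, arXiv:0907.1149; K. A. Milton and A. A. Saharian, arXiv:1109.1497.

\bibitem{SSdS} A. A. Saharian and M. R. Setare, Phys. Lett. B {\bf 584}, 306 (2004), hep-th/0311158.

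\bibitem{Set2} M. R. Setare, hep-th/0510220.

\bibitem{Set} M. R. Setare, \emph{Surface vacuum energy and stresses for a brane in de Sitter spacetime}, hep-th/0505108.

\bibitem{BGKV} T. P. Branson, P. B. Gilkey, K. Kirsten and D. V. Vassilevich, Nucl. Phys. B {\bf 563}, 603 (1999).

\bibitem{FS} A. Faraji Astaneh and S. N. Solodukhin, arXiv:2102.07661.

\bibitem{NT} S. A. Nazarov and J. Taskinen, Funktsional. Anal. i Prilozhen. {\bf 45}, no. 1, 93 (2011); S. A. Nazarov, N. Popoff and J. Taskinen, arXiv:1809.10963.

\bibitem{FM} C. D. Fosco and F. D. Mazzitelli, arXiv:2611.19953.

\bibitem{BdM} L. Boutet de Monvel, Acta Math. {\bf 126}, 11 (1971).

\bibitem{LU} J. M. Lee and G. Uhlmann, Commun. Pure Appl. Math. {\bf 42}, 1097 (1989).

\end{thebibliography}

\end{document}
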